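# Tensors of Unranked Effects Beyond Uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor of two monads on sets combines their operations and makes them commute. It need not exist, and a monad is called *tensorable* if it has a tensor with every monad. Goncharov and Schröder proved that uniform monads are tensorable. We extend uniformity to a transfinite hierarchy and prove that its levels characterize exactly the monads whose tensors all exist with normal forms of a given depth. It follows that every monad with countable sums, ranked or not, is tensorable. Finite sums have the opposite effect: the module monad of a nonzero semiring is never tensorable. Finally, we show that tensorability without a depth bound is sensitive to set theory. Relative to large cardinals, the standard axioms do not decide whether the polynomial monad $X\mapsto\mathbb Q[X]$ is tensorable.

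## I. Introduction

State, nondeterminism, continuations and many other computational effects can be described by monads [1], or equivalently by operations and equations [2]. The algebraic description suggests ways of assembling complex effects from simple ones. One of the most useful is the *tensor*, in which the operations of each component are homomorphisms for the other. It accounts, for instance, for the state and writer monad transformers [3].

When the arities of operations are unbounded, the combined terms over a set of variables may form a proper class. The resulting existence problem goes back to Manes [4]. Hyland, Levy, Plotkin and Power [5] showed that continuations have a tensor with every ranked theory. Goncharov and Schröder [6] proved that *uniform* theories, among them continuations and countable and unbounded nondeterminism, have a tensor with every theory. They also found a pair of theories without a tensor [7]. Bowler, Goncharov, Levy and Schröder [8] then showed that the $\kappa$-bounded powerset monad is tensorable for uncountable regular $\kappa$, but not for $\kappa=\omega$. They remark that their positive argument does not seem to extend to other monads.

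We give an existence theorem that contains these positive results and has a converse. For each ordinal $\gamma\ge1$ we define *$\gamma$-uniformity*, a property of a single theory. It holds exactly when $\gamma$ alternations between that theory and an arbitrary partner suffice to generate their tensor (Theorem 7). Uniform theories lie at level $1$. Level $\omega$ contains every theory with countable sums (Theorem 9), including theories that cannot be obtained from level $1$ by tensors and quotients.

We then turn to the limits of existence theorems. A single construction extends the counterexample of [8] from finite powerset to modules over any nonzero semiring, distributions, groups, rings and Boolean algebras (Theorem 13). With strongly compact cardinals it applies to $\mathbb Q$-algebras as well. In the constructible universe, however, the theory of $\mathbb Q$-algebras is tensorable (Theorem 16). So although we characterize only tensorability of bounded depth, no criterion that is absolute between models of set theory can characterize unrestricted tensorability, provided these large cardinals are consistent.

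Section II fixes terminology. Section III contains the main theorem, and Section IV applies it to countable sums. Sections V and VI treat non-existence and independence. The construction of the counterexamples is in the appendix.

## II. Large Lawvere Theories and Monads

As in [8], we work in von Neumann–Bernays–Gödel set theory with global choice (NBG). A *theory* is a large Lawvere theory, equivalently a monad on $\mathbf{Set}$. We write $LI$ for the set of $I$-ary operations of a theory $L$. A theory is *ranked* if it is generated by a set of operations, and *finitary* if it is generated by operations of finite arity.

Carriers of algebras are always sets. For a subset $Z$ of an $L$-algebra, $\langle Z\rangle_L$ denotes the generated subalgebra. It consists of the values of operations on tuples from $Z$, and is a quotient of $LZ$.

**Definition 1 (Tensor).** Operations $t$ and $f$ *commute* if
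$$t\big(f(x_{ij})_i\big)_j=f\big(t(x_{ij})_j\big)_i .$$
The *tensor* $L\otimes M$, if it exists, is the universal theory receiving morphisms from $L$ and $M$ with commuting images. We call $L$ *tensorable* if $L\otimes M$ exists for all $M$. An *$(L,M)$-algebra* is a set with an $L$-structure and an $M$-structure that commute.

The tensor exists iff the forgetful functor from $(L,M)$-algebras to sets has a left adjoint. In that case this functor is monadic and its monad is $L\otimes M$ [5], [8, §3]. We use this fact in the following form.

**Lemma 2.** *The tensor $L\otimes M$ exists iff, for every cardinal $\mu$, the $(L,M)$-algebras generated by at most $\mu$ elements are bounded in size.*

*Proof.* If free algebras exist, every generated algebra is a quotient of a free one. Conversely, suppose the bounds exist, and fix a set $X$. Up to isomorphism there is only a set of maps $X\to A$ into $(L,M)$-algebras with generating image. The subalgebra generated by $X$ in their product is free on $X$. ∎

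**Definition 3 (Uniformity [6]).** A theory $L$ is *uniform* if for every set $Y$ there is an operation $d$ from which all members of $LY$ arise by substituting constants and variables from $Y$.

The main theorem of [6] says that uniform theories are tensorable.

## III. Tensors of Bounded Depth

We relax Definition 3 in three ways. The arguments of $d$ may come from several layers, they may be subject to equations, and the values of $d$ need only form some subalgebra containing the original generators. Throughout, $\gamma\ge1$ is an ordinal.

**Definition 4 ($\gamma$-uniformity).** Let $A$ be an $L$-algebra and $X\subseteq A$. A *$\gamma$-tower over $X$* is a sequence $(Y_\xi)_{\xi<\gamma}$ of subsets of $A$, each closed under the unary operations of $L$, such that
$$\Big\langle X\cup\bigcup_{\eta<\xi}Y_\eta\Big\rangle_L\subseteq Y_\xi\qquad(\xi<\gamma).$$
A *system* in a set $K$ of variables is a set of conditions on $z\in A^K$. Each condition has the form $z_k\in Y_\xi$, or the form $s(z)=t(z)$ with $s,t\in LK$. A subset of $A$ is *definable* from the tower if, for some system and some $d\in LK$, it equals
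$$\{d(z)\mid z\text{ solves the system}\}.$$
The theory $L$ is *$\gamma$-uniform* if for all $A$ and $X$, and every $\gamma$-tower over $X$, there is a definable subalgebra $B$ with
$$X\subseteq B\subseteq\Big\langle\bigcup_{\xi<\gamma}Y_\xi\Big\rangle_L .$$

**Example 5.**

1. *Uniform theories are $1$-uniform.* More generally, allow the substitutions in Definition 3 to use terms $u(y)$ with $u$ unary. Given a $1$-tower, choose $d\in LK$ for the set $Y_0$. Since $Y_0$ contains the constants and is closed under unary operations,
$$\langle Y_0\rangle_L=\{d(z)\mid z\in Y_0^K\}.$$
This subalgebra serves as $B$.

2. *Writer, state and update monads [9] are $1$-uniform.* The more general form of (1) applies. For writer monads, $d$ is the identity. For the other two, $d$ is the lookup operation, since each computation is a lookup followed by a unary update.

3. *Nonempty $\kappa$-bounded nondeterminism is $\omega$-uniform for regular $\kappa>\omega$.* The algebras have joins of nonempty sets of size less than $\kappa$. Take $B=\{\bigvee_n y_n\mid y_n\in Y_n\}$, which contains $X$. Given elements $\bigvee_n y_{j,n}$ of $B$ for $j\in J$, where $0<|J|<\kappa$, put $w_n=\bigvee_j y_{j,n}\in Y_{n+1}$ and pick $j_0\in J$. Their join is $y_{j_0,0}\vee w_0\vee w_1\vee\cdots$, which lies in $B$. Tensorability of this example is due to [8].

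We next measure how deeply the operations of two theories must be nested.

**Definition 6 (Depth).** For a subset $X$ of an $(L,M)$-algebra, define
$$X_\xi=\Big\langle\Big\langle X\cup\bigcup_{\eta<\xi}X_\eta\Big\rangle_L\Big\rangle_M .$$
The pair $(L,M)$ has *depth at most $\gamma$* if $\langle\bigcup_{\xi<\gamma}X_\xi\rangle_L$ is always closed under $M$, and hence is the $(L,M)$-subalgebra generated by $X$.

Our main result is the following.

**Theorem 7.** *For a theory $L$, the following are equivalent.*

1. *$L$ is $\gamma$-uniform.*
2. *For every theory $M$, the tensor $L\otimes M$ exists and $(L,M)$ has depth at most $\gamma$.*
3. *For every ranked theory $M$, the pair $(L,M)$ has depth at most $\gamma$.*

The converse direction adapts the classical correspondence between invariant relations and primitive positive definitions [10].

*Proof.* (1)⇒(2). Let $X$ be a subset of an $(L,M)$-algebra. Each element of $X_\xi$ has the form $f(b_i)_i$, with $f$ in $M$ and $b_i\in\langle X\cup\bigcup_{\eta<\xi}X_\eta\rangle_L$. For unary $u$ in $L$ we have $u(f(b_i)_i)=f(u(b_i))_i\in X_\xi$. Thus $(X_\xi)_{\xi<\gamma}$ is a tower. Let $B$ be a subalgebra as in Definition 4, defined by $d\in LK$ and a system.

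Let $f\in MI$, and let $z^i$ for $i\in I$ be solutions of the system. Put $z_k=f(z^i_k)_i$. Then $z$ satisfies the membership conditions, because each $X_\xi$ is closed under $M$. It satisfies the equations, because commutation gives
$$t(z)=f\big(t(z^i)\big)_i\qquad(t\in LK).$$
Taking $t=d$ shows that $B$ is closed under $f$.

So $B$ contains $X$ and is closed under both theories. It therefore contains every $X_\xi$, and $B=\langle\bigcup_{\xi<\gamma}X_\xi\rangle_L$. This proves the depth bound.

Since $|\langle Z\rangle_L|\le|LZ|$ and $|\langle Z\rangle_M|\le|MZ|$, recursion on $\xi$ bounds $|X_\xi|$ in terms of $L$, $M$, $|X|$ and $\xi$ alone. This bounds $|B|$, and Lemma 2 gives the tensor.

(2)⇒(3) is trivial.

(3)⇒(1). Let $(Y_\xi)$ be a $\gamma$-tower over $X$ in an $L$-algebra $A$. Let $\Phi$ be the set of all $L$-homomorphisms $A^I\to A$, for $I\subseteq A$, that map $Y_\xi^I$ into $Y_\xi$ for every $\xi$. Let $M$ be the theory with generators $\Phi$ and no equations. Then $M$ is ranked, $A$ is an $(L,M)$-algebra, and $X_\xi\subseteq Y_\xi$ by induction. Hence $B=\langle\bigcup_\xi X_\xi\rangle_L$ satisfies the required inclusions. By (3), it is closed under $\Phi$.

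To define $B$, take $K=A^B$. Consider the following system for $z\colon K\to A$:
$$z_{t(k)_{k\in K}}=t(z_k)_{k\in K}\quad(t\in LK),\qquad\qquad z_k\in Y_\xi\quad(\xi<\gamma,\ k\in Y_\xi^B).$$
Here the subscript $t(k)_{k\in K}$ is evaluated in the algebra $A^B$. The solutions are exactly the members of $\Phi$ of arity $B$.

Let $\iota\in A^B$ be the inclusion, and put $d(z)=z_\iota$. Since $B$ is closed under $\Phi$, every solution has $d(z)\in B$. Each $b\in B$ is attained by taking for $z$ the $b$-th projection. Thus $B$ is definable. ∎

## IV. Countably Additive Theories

The positive result for bounded powerset turns out to need neither idempotence nor a bound on arities.

**Definition 8.** A theory *has countable sums* if it has a constant $0$ and an $\omega$-ary operation $\Sigma$ with two properties. First, $\Sigma$ commutes with all operations of the theory, including itself. Second, $\Sigma(0,\dots,0,x,0,\dots)=x$ for every position of $x$.

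Every theory enriched over countably complete join semilattices with bottom has countable sums: take for $\Sigma$ the join of the projections.

**Theorem 9.** *Every theory with countable sums is $\omega$-uniform, and hence tensorable.*

*Proof.* We start with an argument in the style of Eckmann and Hilton [11]. Consider the $\omega\times\omega$ matrix with entry $w_n$ at $(n,n+1)$ and $0$ elsewhere. Summing by rows and by columns gives
$$\Sigma(w_0,w_1,\dots)=\Sigma(0,w_0,w_1,\dots).$$
Given an $\omega$-tower over $X$, consider the definable set $B=\{\Sigma(y_n)_n\mid y_n\in Y_n\}$. It lies in $\langle\bigcup_nY_n\rangle_L$. Every $Y_n$ contains $0$ and $X$, so $X\subseteq B$.

Let $t$ be a $J$-ary operation, and let $y_{j,n}\in Y_n$ for $j\in J$. Then $w_n=t(y_{j,n})_j$ lies in $Y_{n+1}$, and
$$t\big(\Sigma(y_{j,n})_n\big)_j=\Sigma(w_0,w_1,\dots)=\Sigma(0,w_0,w_1,\dots)\in B.$$
Thus $B$ is a subalgebra. ∎

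In particular, adding countable nondeterminism $\mathcal P_{\omega_1}$ to an effect removes every size obstruction to further tensoring.

**Corollary 10.** *For every theory $M$, the tensor $\mathcal P_{\omega_1}\otimes M$ exists and is itself tensorable.*

*Proof.* It exists by [6], or by Theorem 9. Countable union commutes with the operations of both components, and these generate the tensor. So the tensor has countable sums. ∎

Infinitely many layers are really needed in Theorem 9.

**Proposition 11.** *There is a ranked theory with countable sums that is not $n$-uniform for any finite $n$. It cannot be obtained from $1$-uniform theories by finitely many tensors and quotients.*

*Proof.* On $A=\mathcal P(\omega\times\omega_1)$ define, for $j<\omega$ and $\xi<\omega_1$,
$$w_{j,\xi}(a_\alpha)_{\alpha<\omega_1}=\begin{cases}\{(j+1,\xi)\}&\text{if }(j,\alpha)\in a_\alpha\text{ for uncountably many }\alpha,\\ \varnothing&\text{otherwise.}\end{cases}$$
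These operations commute with $\varnothing$ and with countable union. Any two of them also commute. Indeed, on either side of the commutation law all arguments of the outer operation lie within one fixed singleton, so both sides are empty.

Let $L$ be the theory of operations on $A$ generated by $\varnothing$, countable union and the $w_{j,\xi}$ with $j$ even. Let $M$ be generated by the $w_{j,\xi}$ with $j$ odd. Then $L$ has countable sums, and $A$ is an $(L,M)$-algebra.

The set $X=\{\{(0,\alpha)\}\mid\alpha<\omega_1\}$ generates all singletons. However, $A_m=\mathcal P(\{0,\dots,m\}\times\omega_1)$ is closed under $L$ for odd $m$, and under $M$ for even $m$. Hence $\langle X_0\cup\dots\cup X_{n-1}\rangle_L\subseteq A_{2n+1}$. By Theorem 7, $L$ is not $n$-uniform.

For the second claim, we use Theorem 7 to see that being $n$-uniform for some finite $n$ is preserved by both constructions. For quotients, note that an algebra of a quotient theory is an algebra of the original theory with the same subalgebras. For tensors, let $L_1$ and $L_2$ have the property, and let $M'$ be any theory. A subalgebra of an $(L_1\otimes L_2,M')$-algebra is generated by a fixed finite number of closures under $L_1$ and $L_2\otimes M'$. Each closure of the second kind consists of a fixed finite number of closures under $L_2$ and $M'$. ∎

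## V. Non-Existence of Tensors

In a finitary theory, even a very weak form of addition is an obstruction. Recall that a *polynomial* of an algebra is an operation with some arguments fixed to elements of the algebra.

**Definition 12.** A *unital pair* in an algebra $B$ consists of distinct elements $0,1\in B$ for which some binary polynomial $+$ satisfies
$$0+0=0,\qquad 0+1=1+0=1.$$

We write (SC) for the following hypothesis: *there is a proper class of strongly compact cardinals none of whose limit points is regular.*

**Theorem 13.** *Let $L$ be a finitary theory, and let $B$ be an $L$-algebra with a unital pair. Then $L$ is not tensorable in either of the following cases.*

1. *$B$ has a compact Hausdorff topology making its finitary operations continuous, for example when $B$ is finite.*
2. *(SC) holds.*

The proof is in the appendix. As in [7], [8], we exhibit arbitrarily large tensor algebras with a fixed set of generators. Their elements are eventually constant sequences. Each operation of the partner theory writes to one position of a sequence, but ignores single positions when reading its arguments. Nesting these operations therefore achieves little, which keeps the partner theory small. Finite sums can assemble the outputs into blocks long enough to be read, so generation in the tensor algebra continues.

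**Corollary 14.** *The following theories are not tensorable, without any additional hypothesis.*

1. *Modules over any nonzero semiring. These include finite multisets, abelian groups, vector spaces and finite powerset.*
2. *Lists, nonempty lists, binary trees, finitely supported probability distributions, groups, rings, lattices and Boolean algebras.*

Finite powerset is the case settled in [8], and the case of lists is reported in [6].

*Proof.* (1) Let $R$ be the semiring. Its additive monoid has a nonzero homomorphism to a compact Hausdorff commutative monoid $G$. If $(R,+)$ is a group, take a nontrivial character into the circle. Otherwise take $G=(\{0,1\},\vee)$ and the indicator function of the elements without an additive inverse.

Now $B=\mathrm{Hom}((R,+),G)$ is closed in $G^R$. It is a nonzero compact $R$-module under $(r\varphi)(s)=\varphi(sr)$. Zero and any other element form a unital pair.

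(2) Each of these theories has a two-element algebra in which disjunction or addition modulo $2$ is an operation. For distributions, interpret every proper binary convex combination as disjunction. ∎

Combining the positive and negative results gives two exact classifications.

**Corollary 15.**

1. *Let $R$ be a nonzero complete semiring and $\kappa$ an infinite regular cardinal. The monad of $R$-valued functions with support of size less than $\kappa$ is tensorable iff $\kappa>\omega$.*
2. *A theory generated by finitary operations on $\{0,1\}$ is tensorable iff each of these depends on at most one argument.*

*Proof.* (1) Use Theorem 9 for $\kappa>\omega$ and Corollary 14 for $\kappa=\omega$.

(2) Essentially unary theories fall under Example 5(1), with $d$ the identity. Otherwise, Post's classification [12] shows that the polynomials include $\vee$, $\wedge$ or addition modulo $2$. Theorem 13 then applies, with $0$ and $1$ interchanged in the case of $\wedge$. ∎

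## VI. Independence

Some hypothesis beyond NBG is needed in Theorem 13(2). The reason is a second mechanism for the existence of tensors: a theory may force the operations of its partner to ignore all but boundedly many arguments.

An ultrafilter on $I$ is *uniform* if all its members have size $|I|$. This is unrelated to Definition 3. It is *$(\omega,\sigma)$-regular* if it has a $\sigma$-indexed family of members in which every infinite subfamily has empty intersection. We use two results, both also stated in [15, §1].

- If there is no inner model with a measurable cardinal, then every uniform ultrafilter on a cardinal $\lambda$ is $(\omega,\sigma)$-regular for all infinite $\sigma<\lambda$ (Donder [13, Theorem 4.5]).
- If $U$ is an $(\omega,\sigma)$-regular ultrafilter on $I$, then $|\omega^I/U|\ge2^\sigma$ (Keisler [14]).

**Theorem 16.** *Assume that there is no inner model with a measurable cardinal, and let $k$ be an infinite field. Then every ranked theory $L$ that receives a morphism from the theory of associative unital $k$-algebras is tensorable.*

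*Proof.* Fix a theory $M$, and put $\sigma=|Mk|+\aleph_0$. Let $A$ be an $(L,M)$-algebra with more than one element, so that $k\subseteq A$. Each $f\in MI$ acts as a $k$-algebra homomorphism $A^I\to A$. Writing $\chi_J$ for characteristic functions, we obtain a proper filter
$$F=\{J\subseteq I\mid f(\chi_J)=1\}.$$

We claim that $F$ has a member of size at most $\sigma$. Suppose not. Then $F$ extends to an ultrafilter $U$ containing the complements of all sets of size at most $\sigma$. The restriction of $U$ to a member of least cardinality is uniform on a set larger than $\sigma$. The two results above give $|k^I/U|\ge2^\sigma$.

On the other hand, let $x,y\in k^I$ satisfy $f(x)=f(y)$, and put $J=\{i\mid x_i\ne y_i\}$. As $k$ is a field, $\chi_J$ is a multiple of $x-y$. So $f(\chi_J)=0$, and $I\setminus J\in F\subseteq U$. It follows that
$$|k^I/U|\le|f(k^I)|\le|\langle k\rangle_M|\le\sigma .$$
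This contradiction proves the claim.

Take $J\in F$ with $|J|\le\sigma$, and a retraction $r\colon I\to J$. Since $f(a)=f(a\chi_J)$, the value $f(a)$ depends only on $a|_J$. It therefore equals the value at $a|_J$ of the operation $Mr(f)\in MJ$.

Thus a subset of $A$ is closed under $M$ as soon as it is closed under the operations of $M$ whose arity is a cardinal at most $\sigma$. Together with generators of $L$, these form a set of operations independent of $A$. Closure under a fixed set of operations gives the size bound of Lemma 2. ∎

**Corollary 17.** *The monad $X\mapsto\mathbb Q[X]$ is tensorable if every set is constructible, and is not tensorable if (SC) holds. Hence, if NBG is consistent with a proper class of strongly compact cardinals, then tensorability of this monad is independent of NBG.*

*Proof.* The first claim follows from Theorem 16, and the second from Theorem 13 with $B=\mathbb Q$.

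It remains to see that (SC) is consistent. Suppose that the strongly compact cardinals form a proper class. If this class has no regular limit point, (SC) holds. Otherwise its least regular limit point $\delta$ is inaccessible. Then $V_\delta$, with all its subsets as classes, satisfies NBG. The strongly compact cardinals below $\delta$ remain strongly compact there and witness (SC). ∎

## VII. Conclusion

Uniformity belongs to the first level of a hierarchy that captures tensorability of bounded depth exactly. Countable sums always place a theory in this hierarchy, whereas finitary module theories over nonzero semirings are never tensorable. Without a depth bound, tensorability can depend on large cardinals even for a familiar finitary theory.

Two questions remain open. We do not know whether, under (SC), every tensorable finitary theory is $\gamma$-uniform for some $\gamma$. Nor do we know the exact consistency strength of non-tensorability of the polynomial monad. Our results place it between one measurable cardinal and a proper class of strongly compact cardinals.

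## Appendix

Fix a finitary theory $L$ and an $L$-algebra $B$ with a unital pair $0,1$. We derive both parts of Theorem 13 from one lemma.

### A. Limit Systems

Choose an ultrafilter $W$ on $\omega\times\omega$ containing
$$\{(m,n)\mid m\le n\}\qquad\text{and}\qquad\{(m,n)\mid m\ne h(n)\}\ \text{ for every }h\colon\omega\to\omega .$$
These sets have the finite intersection property: given $h_1,\dots,h_n$, some $m\le n$ differs from all the values $h_j(n)$. For each ordinal $\xi>0$, choose an ultrafilter $D_\xi$ on $\xi\times\omega\times\omega$ containing all sets $[\eta,\xi)\times H$ with $\eta<\xi$ and $H\in W$.

Let $\mathrm{Cof}$ be the class consisting of $1$ and the infinite regular cardinals. A uniform ultrafilter on $\nu\in\mathrm{Cof}$ contains every nonempty final segment of $\nu$. Square brackets denote elements of ultraproducts. We embed $B$ diagonally in products and ultraproducts of its extensions.

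**Definition 18.** A *limit system* over $B$ consists of:

- a uniform ultrafilter $U_\nu$ on each $\nu\in\mathrm{Cof}$;
- an $L$-algebra $K_\xi$ extending $B$, for each ordinal $\xi$;
- homomorphisms $e_{\xi,\nu}\colon R_\xi^\nu/U_\nu\to K_\xi$ fixing $B$ pointwise, for $\xi>0$ and $\nu\in\mathrm{Cof}$, where
$$R_\xi=\prod_{(\eta,m,n)\in\xi\times\omega\times\omega}K_\eta\,\Big/D_\xi .$$

These data must satisfy the following smallness condition.

**(S)** For every set $Z$ there is a cardinal $\sigma$ with this property. For all $\nu\in\mathrm{Cof}$ and $s\colon\nu\to Z$, there are $\nu'\le\sigma$ in $\mathrm{Cof}$ and $s'\colon\nu'\to Z$ such that
$$e_{\xi,\nu}[x\circ s]=e_{\xi,\nu'}[x\circ s']\qquad\text{for all }\xi>0\text{ and }x\colon Z\to R_\xi .$$

**Lemma 19.** *If there is a limit system over $B$, then $L$ is not tensorable.*

*Proof.* **The algebras.** For an ordinal $\theta>0$, let $A_\theta$ be the set of eventually constant $\omega$-sequences in $\prod_{\xi<\theta}K_\xi$. Since $L$ is finitary, this is an $L$-algebra under pointwise operations. Write $a(m,\xi)$ for coordinate $\xi$ at position $m$, and $a(\infty,\xi)$ for its eventual value.

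For $0<\xi<\theta$, define a homomorphism $r_\xi\colon A_\theta^\omega\to R_\xi$ by
$$r_\xi\big((a_n)_n\big)=[a_n(m,\eta)]_{(\eta,m,n)} .$$
For $\nu\in\mathrm{Cof}$ and $k<\omega$, define $f_{\nu,k}\colon A_\theta\times(A_\theta^\omega)^\nu\to A_\theta$ by
$$f_{\nu,k}\big(b,(\bar a_i)_{i<\nu}\big)(m,\xi)=\begin{cases}e_{\xi,\nu}[r_\xi(\bar a_i)]_{i<\nu}&\text{if }m=k\text{ and }\xi>0,\\ b(\infty,\xi)&\text{otherwise.}\end{cases}$$
The result is eventually constant. Each coordinate is an $L$-homomorphism of the arguments, so $f_{\nu,k}$ is an $L$-homomorphism.

**The partner theory.** Consider well-founded terms in the symbols $f_{\nu,k}$. Identify two terms if they induce the same operation on every $A_\theta$. This equivalence respects substitution. We show that there is only a set of inequivalent terms over each set $Z$ of variables. The terms then form a theory $M$, and every $A_\theta$ is an $(L,M)$-algebra.

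For a term $t$, let $v(t)\in Z$ be the variable reached by repeatedly passing to the first argument. Put $c(t)=(0,v(t))$ if $t$ is a variable, and $c(t)=(1,v(t))$ otherwise. Given $z\in A_\theta^Z$ and $u\in Z$, let $z_{(0,u)}=z_u$, and let $z_{(1,u)}$ be the constant sequence with the same eventual value as $z_u$.

By induction, $t(z)$ has the same eventual value as $z_{v(t)}$. Consequently $t(z)$ and $z_{c(t)}$ differ in at most one position. By the choice of $W$, every sequence $(t_n)$ of terms therefore satisfies
$$r_\xi\big((t_n(z))_n\big)=r_\xi\big((z_{c(t_n)})_n\big).\tag{1}$$

Put $Z'=(2\times Z)^\omega$, and define $x_{\xi,z}\colon Z'\to R_\xi$ by $x_{\xi,z}((c_n)_n)=r_\xi((z_{c_n})_n)$. For a term $t=f_{\nu,k}(t',(t_{i,n})_{i,n})$, define $s\colon\nu\to Z'$ by $s(i)=(c(t_{i,n}))_n$. By (1),
$$t(z)(k,\xi)=e_{\xi,\nu}[x_{\xi,z}\circ s]\qquad(0<\xi<\theta).$$
All other coordinates of $t(z)$ are eventual values of $z_{v(t)}$.

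Apply (S) to $Z'$, replacing $(\nu,s)$ by $(\nu',s')$ with $\nu'\le\sigma$. The operation induced by $t$ is then determined, on all $A_\theta$ simultaneously, by the data $(v(t),k,\nu',s')$. These data range over a set, as required.

**Unbounded generation.** Let $G$ be the $(L,M)$-subalgebra of $A_\theta$ generated by $B$. For $\alpha<\theta$, define $u_\alpha\in\prod_{\xi<\theta}K_\xi$ by $u_\alpha(\xi)=1$ if $\xi\ge\alpha$, and $u_\alpha(\xi)=0$ otherwise. We show by induction on $\alpha$ that for every $n<\omega$ there is $a_{\alpha,n}\in G$ with entry $u_\alpha$ at all positions $m\le n$.

For $\alpha=0$, take the element $1\in B$. For $\alpha>0$, let $\nu\in\mathrm{Cof}$ be the cofinality of $\alpha$, and let $(\alpha_i)_{i<\nu}$ be increasing and cofinal in $\alpha$. If $\alpha$ is a successor, this sequence consists of its predecessor.

Put $\bar a_i=(a_{\alpha_i,n})_n$. For $0<\xi<\theta$ we have
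$$r_\xi(\bar a_i)=\begin{cases}1&\text{if }\alpha_i<\xi,\\0&\text{otherwise.}\end{cases}$$
In the first case, use $[\alpha_i,\xi)\times\{(m,n)\mid m\le n\}\in D_\xi$. In the second, use that $u_{\alpha_i}$ is $0$ below $\xi$.

If $\xi\ge\alpha$, the first case holds for all $i$. If $\xi<\alpha$, the second holds on a final segment of $\nu$. Since $e_{\xi,\nu}$ fixes $B$, the element
$$b_k=f_{\nu,k}\big(0,(\bar a_i)_i\big)\in G$$
has entry $u_\alpha$ at position $k$ and entry $0$ at all other positions. This includes coordinate $\xi=0$, because $u_\alpha(0)=0$.

The parameters of the polynomial $+$ lie in $B\subseteq G$. So we may take $a_{\alpha,n}=(\cdots(b_0+b_1)+\cdots)+b_n$, which completes the induction.

The $u_\alpha$ are distinct, so $|G|\ge|\theta|$. As $\theta$ was arbitrary and $G$ has $|B|$ generators, Lemma 2 shows that $L\otimes M$ does not exist. ∎

### B. Proof of Theorem 13(1)

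Take arbitrary uniform ultrafilters $U_\nu$, and put $K_\xi=B$. Limits along ultrafilters exist uniquely in $B$. They preserve the finitary operations by continuity. Let $\ell_\xi\colon R_\xi\to B$ be the limit along $D_\xi$, and put
$$e_{\xi,\nu}[x_i]_i=\lim_{i\to U_\nu}\ell_\xi(x_i).$$
These are homomorphisms fixing $B$.

For $s\colon\nu\to Z$, the value $e_{\xi,\nu}[x\circ s]$ is the limit of $\ell_\xi\circ x$ along the image ultrafilter $s(U_\nu)$. There is only a set of ultrafilters on $Z$. Choose one pair $(\nu',s')$ for each ultrafilter that arises in this way, and let $\sigma$ bound the chosen $\nu'$. This proves (S), and Lemma 19 applies. ∎

### C. Proof of Theorem 13(2)

Let $\Gamma$ be a class witnessing (SC). For strongly compact $\kappa$, every $\kappa$-complete proper filter extends to a $\kappa$-complete ultrafilter. Applied to the filter generated by final segments, this gives a uniform $\kappa$-complete ultrafilter on each regular $\nu\ge\kappa$.

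**The ultrafilters.** We iterate the standard construction of sums of increasingly complete ultrafilters (see, e.g., [16, §3]). Let $U_1$ be the unique ultrafilter on $1$. For each infinite $\nu\in\mathrm{Cof}$, we construct recursively $U_\nu$, a cardinal $\rho(\nu)<\nu$ in $\mathrm{Cof}$, and a map $p_\nu\colon\nu\to\rho(\nu)$ with $p_\nu(U_\nu)=U_{\rho(\nu)}$. They will have the following property.

**(∗)** If $|Z|<\kappa\le\nu$ for some $\kappa\in\Gamma$, then every $s\colon\nu\to Z$ agrees $U_\nu$-almost everywhere with $s'\circ p_\nu$ for some $s'\colon\rho(\nu)\to Z$.

If $\Gamma$ has no member at most $\nu$, take $\rho(\nu)=1$ and any uniform $U_\nu$.

Otherwise, let $\rho=\rho(\nu)$ be the cofinality of the ordered set $\{\kappa\in\Gamma\mid\kappa\le\nu\}$, and let $(\kappa_\zeta)_{\zeta<\rho}$ be increasing and cofinal in it. If this set has a maximum, then $\rho=1$. If not, its supremum is singular by (SC). In both cases $\rho<\nu$.

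Choose uniform $\kappa_\zeta$-complete ultrafilters $V_\zeta$ on $\nu$. Define an ultrafilter $U$ on $\rho\times\nu$ by
$$N\in U\iff\big\{\zeta\mid\{i\mid(\zeta,i)\in N\}\in V_\zeta\big\}\in U_\rho .$$
All its members have size $\nu$. Transport $U$ and the first projection along a bijection $\rho\times\nu\cong\nu$ to obtain $U_\nu$ and $p_\nu$.

In the situation of (∗), we have $\kappa_\zeta>|Z|$ on a final segment of $\rho$. For each such $\zeta$, the map $s(\zeta,-)$ is constant $V_\zeta$-almost everywhere. Let $s'(\zeta)$ be this constant value, and define $s'$ arbitrarily elsewhere. This proves (∗).

**The algebras.** Put $K_0=B$. Suppose $K_\eta$ is defined for all $\eta<\xi$, and write $R=R_\xi$. Use the first-order language of the finitary operations of $L$. By Łoś's theorem, precomposition with $p_\nu$ is an elementary embedding
$$p_\nu^*\colon R^{\rho(\nu)}/U_{\rho(\nu)}\to R^\nu/U_\nu .$$
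We construct an elementary extension $K_\xi$ of $R$, and elementary embeddings $e_{\xi,\nu}\colon R^\nu/U_\nu\to K_\xi$, such that $e_{\xi,1}$ is the inclusion and
$$e_{\xi,\nu}\circ p_\nu^*=e_{\xi,\rho(\nu)}.\tag{2}$$
We use elementary amalgamation [17, §6.4]: two elementary embeddings with the same domain can be completed to a commuting square of elementary embeddings.

Pick $\kappa\in\Gamma$ above $|R|$. Starting from $R$, build an elementary chain by recursion over the infinite $\nu<\kappa$ in $\mathrm{Cof}$. At stage $\nu$, take the union of the chain so far, and amalgamate it with $R^\nu/U_\nu$ along $e_{\xi,\rho(\nu)}$ and $p_\nu^*$. This defines $e_{\xi,\nu}$ satisfying (2). Let $K_\xi$ be the union of the whole chain.

For $\nu\ge\kappa$, the map $p_\nu^*$ is bijective by (∗). So (2) defines the remaining $e_{\xi,\nu}$ recursively, without enlarging $K_\xi$. By (2) and induction on $\nu$, every $e_{\xi,\nu}$ fixes $R$, and hence $B$.

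**Smallness.** Given a set $Z$, pick $\sigma\in\Gamma$ above $|Z|$. If $\nu\ge\sigma$ and $s\colon\nu\to Z$, then (∗) and (2) give $s'\colon\rho(\nu)\to Z$ with
$$e_{\xi,\nu}[x\circ s]=e_{\xi,\rho(\nu)}[x\circ s']\qquad\text{for all }\xi>0\text{ and }x\colon Z\to R_\xi .$$
Since $\rho(\nu)<\nu$, finitely many repetitions bring the index below $\sigma$. Thus (S) holds, and Lemma 19 applies. ∎
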